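\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\defn[1]{\textsl{#1}}
\newcommand\cx{{\mathbb C}}
\newcommand\re{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\cU{{\mathcal U}}
\newcommand\cH{{\mathcal H}}
\newcommand\gras[2]{\mathcal{G}_{#1,#2}}
\newcommand\ip[2]{\langle#1,#2\rangle}
\newcommand\op{\mathrm{op}}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{Improved absolute bounds for codes\\ in complex subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \defn{$s$-distance set} in the Grassmannian $\gras{m}{n}$ is a set of
$m$-dimensional subspaces of $\cx^n$ among which $s$ chordal distances
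occur. Roy's absolute bound on its size has order $n^{2s}$. For each fixed
$m\ge2$, we reduce the leading coefficient by a factor exponential in $s$.
When the ratio of the smallest distance to the largest stays away from
$1$, we find the optimal coefficient: the maximum size is
$(1+o(1))(n/s)^{2s}$ if $m\ge s$, and $o(n^{2s})$ if $m<s$. We also show
that the absolute bound is never attained for $m,s\ge2$, and for fixed
$m$ and $n$ we nearly halve its exponent in $s$.
\end{abstract}

\section{Introduction}

This paper concerns the largest possible size of a set of complex
subspaces, all of the same dimension, among which only a few distances
occur.

In 1975, Delsarte, Goethals and Seidel \cite{dgs} showed that a set of
lines in $\cx^n$ with $s$ angles has at most $\binom{n+s-1}{s}^2$ members.
Their polynomial method was extended to real subspaces by Bachoc, Bannai
and Coulangeon \cite{bbc}, and to complex subspaces by Roy \cite{roy}.
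More recently, Balla and Sudakov \cite{bs} and Wang and Ye \cite{wy} have
bounded sets of real subspaces under several notions of distance. As far
as we know, Roy's bound has remained the best for complex subspaces in
high dimension. To go further we examine the structure of large sets,
starting from a theorem of Balla, Dr\"axler, Keevash and Sudakov
\cite{bdks} on spherical codes.

Let $\gras{m}{n}$ be the set of $m$-dimensional subspaces of $\cx^n$, where
$m\le n/2$, and let $P_a$ be the orthogonal projection onto $a$. The
squared \defn{chordal distance} \cite{chs} is
\[
d(a,b):=m-\tr(P_aP_b)=\tfrac12\|P_a-P_b\|^2 .
\]
A set $S$ is an \defn{$s$-distance set} if $d$ takes $s$ values
$d_1<\dots<d_s$ on pairs of distinct members. Roy's \defn{absolute bound}
\cite[Corollary 6.3]{roy} is
\begin{equation}\label{eqn:roy}
|S|\le\dim H_s(m,n).
\end{equation}
Here $H_s(m,n)$ is the sum of the irreducible subspaces $H_\nu$ of
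$L^2(\gras{m}{n})$ indexed by partitions $\nu$ of size at most $s$ with at
most $m$ parts. Let $f^\nu$ be the number of standard tableaux of shape
$\nu$. For fixed $m$ and $s$, Weyl's formula gives
\[
\dim H_s(m,n)=(1+o(1))\frac{n^{2s}}{s!^2}
\sum_{|\nu|=s,\ \mathrm{len}(\nu)\le m}(f^\nu)^2,
\]
which is $(1+o(1))n^{2s}/s!$ when $m\ge s$.

We prove that every $s$-distance set satisfies
\begin{equation}\label{eqn:new}
|S|\le(1+o(1))\,\frac{m^s}{m(m+1)\cdots(m+s-1)}\cdot\frac{n^{2s}}{s!},
\end{equation}
which improves \eqref{eqn:roy} for all $m,s\ge2$
(Theorem~\ref{thm:general}). If $d_1/d_s$ stays away from $1$, we prove
that $|S|\le(1+o(1))(n/s)^{2s}$, and that $|S|=o(n^{2s})$ when $m<s$
(Theorem~\ref{thm:sharp}). For $m\ge s$ this is asymptotically optimal. We
do not determine the optimal coefficient when $d_1/d_s\to1$.
Table~\ref{tab:bounds} in Section~\ref{sec:bounds} compares the bounds for
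small $m$ and $s$.

The paper is organized as follows. Sections~\ref{sec:balls} and
\ref{sec:clusters} show that a set of size comparable to $n^{2s}$ is well
spread out. In Section~\ref{sec:sets} we show that such a set is
essentially a set system, unless its distances are nearly equal. In
Section~\ref{sec:meas} we attach an approximate quantum measurement to
almost every block of that system, and in Section~\ref{sec:bounds} we
deduce the two bounds. Section~\ref{sec:equality} rules out equality in
\eqref{eqn:roy} in every dimension when $m,s\ge2$, and
Section~\ref{sec:other} treats large $s$. Section~\ref{sec:examples} gives
the matching examples.

\section{Balls}\label{sec:balls}

In this section we count the points of an $s$-distance set in a small
ball.

Let $\cH$ be the $n^2$-dimensional real space of Hermitian matrices, with
inner product $\ip XY=\tr(XY)$. We identify $a$ with $P_a\in\cH$. The
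Frobenius, trace and operator norms are $\|\cdot\|$, $\|\cdot\|_1$ and
$\|\cdot\|_\op$. A finite set $T\subseteq\gras{m}{n}$ has centroid
$\bar P_T$, and we put
\[
C_T:=\avg_{a\in T}(P_a-\bar P_T)^2=\bar P_T-\bar P_T^2,\qquad
\var T:=\tr C_T=\avg_{a,b\in T}d(a,b).
\]

We use the polynomial method in the following form. For points on a
sphere in $\re^D$ and a polynomial $q$ of degree $r$, the matrix
$(q(\|x-y\|^2))$ has rank $O(D^r)$. So a spherical set with $r$ distances
has $O(D^r)$ points, and a family of $k$-subsets of a $D$-set with $r$
intersection sizes has $O(D^r)$ members. We also need a stronger result
\cite[Theorem 1.4]{bdks}, whose case $j=0$ is elementary.

\begin{theorem}\label{thm:bdks}
For $0<\beta\le1$ and $j\ge0$ there is a constant $c_{\beta,j}$ such that,
for any $\alpha_1,\dots,\alpha_j$, a set of unit vectors in $\re^D$ with
pairwise inner products in $[-1,-\beta]\cup\{\alpha_1,\dots,\alpha_j\}$
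has size at most $c_{\beta,j}D^j$.
\end{theorem}

\begin{lemma}\label{lem:ball}
Let $S\subseteq\gras{m}{n}$ be an $s$-distance set, let $0\le j<s$, and
let $0<\ep<1$. A ball in $\cH$ of squared radius $(1-\ep)d_{j+1}$ contains
$O(n^{2j})$ points of $S$, where the constant depends only on $\ep$ and
$s$.
\end{lemma}

\begin{proof}
Let $T$ be the set of these points, so $\var T\le(1-\ep)d_{j+1}$. Let $Z$
be the mean of $t=\lceil2/\ep\rceil$ independent uniform points of $T$.
The expectation of $\avg_{a\in T}\|P_a-Z\|^2$ is $(1+1/t)\var T$, so we
can fix $Z$ with this average at most $(1-\ep/2)d_{j+1}$. Then at least
$\ep|T|/4$ points have $\|P_a-Z\|^2\le(1-\ep/4)d_{j+1}$.

The number $\|P_a-Z\|^2$ is determined by the distances from $a$ to the
$t$ chosen points, so it takes at most $(s+1)^t$ values. For each value
$R$ with $0<R\le(1-\ep/4)d_{j+1}$, the unit vectors $(P_a-Z)/\sqrt R$ have
inner products $1-d_i/R$. These are at most $-\ep/4$ for $i>j$, so
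Theorem~\ref{thm:bdks} applies.
\end{proof}

The balls we use usually come from the following observation, valid for
a suitable choice of sign:
\begin{equation}\label{eqn:cap}
\|X\|^2,\|Y\|^2\le R,\quad|\ip XY|\ge\beta R
\quad\Longrightarrow\quad\|Y\pm\beta X\|^2\le(1-\beta^2)R .
\end{equation}

\section{Clusters}\label{sec:clusters}

In this section we show that a large subset of small variance is spread
over many directions, and that its centroid is nearly a projection.

Until the end of Section~\ref{sec:bounds}, $m$ and $s$ are fixed and $S$
runs through a sequence of $s$-distance sets with $n\to\infty$. We assume
that $S$ is \defn{dense}, meaning that $N:=|S|=\Omega(n^{2s})$. All $s$
distances then occur in any fixed positive fraction of $S$. Passing to a
subsequence, we assume that each $d_i$ and each $d_i/d_{i+1}$ converges.
Estimates are uniform in the points involved, but may depend on fixed
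parameters. For matrices, $o(1)$ refers to the Frobenius norm unless we
say otherwise.

Call $j$ a \defn{break} if $j=0$, $j=s$, or $\lim d_j/d_{j+1}<1$. For a
break $j\ge1$, a \defn{$j$-cluster} is a set $T\subseteq S$ with
$|T|=\Omega(n^{2j})$ and $\var T\le(1+o(1))d_j$. For example, $S$ is an
$s$-cluster. The next proof works modulo polynomials of lower degree, in
the spirit of Petrov and Pohoata \cite{pp}. We write $\Pi_W$ for the
orthogonal projection onto $W$.

\begin{lemma}\label{lem:spread}
Let $i<j$ be consecutive breaks, let $r=j-i$, and let $T$ be a
$j$-cluster. Put $X_a:=(P_a-\bar P_T)/\sqrt{d_j}$. There is a subset $T'$
of size $(1-o(1))|T|$ on which $\|X_a\|=1+o(1)$, and every subspace $W$ of
$\cH^{\otimes r}$ satisfies
\[
\sum_{a\in T'}\|\Pi_WX_a^{\otimes r}\|^2\le\Delta\dim W+o(|T|).
\]
Here $\Delta=O(n^{2i})$, and $\Delta\le1$ if $r=s$.
\end{lemma}

\begin{proof}
The average of $\|X_a\|^2$ is at most $1+o(1)$. By Lemma~\ref{lem:ball},
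for each fixed $\ep>0$ only $o(|T|)$ points have $\|X_a\|^2\le1-\ep$. This
gives $T'$.

On $T'$ we have $\ip{X_a}{X_b}=1-d(a,b)/d_j+o(1)$. This is bounded away
from $0$ unless $d(a,b)\in\{d_{i+1},\dots,d_j\}$. Since
$d_{i+1}/d_j\to1$, \eqref{eqn:cap} and Lemma~\ref{lem:ball} show that the
matrix
\[
M_{ab}:=\prod_{l=i+1}^j\frac{d_l-d(a,b)}{d_j}\qquad(a,b\in T')
\]
has $O(n^{2i})$ nonzero entries in each row. Its entries are bounded, so
$\Delta:=\|M\|_\op=O(n^{2i})$. Its diagonal entries are $1-o(1)$ and at
most $1$, and $M$ is diagonal if $r=s$.

Let $\Phi$ have columns $X_a^{\otimes r}$. Let $\Pi$ project $\re^{T'}$
onto the orthogonal complement of the polynomials of degree less than $r$
in $X_a$. Each factor of $M_{ab}$ is $\ip{X_a}{X_b}$ plus an affine
function of $X_a$ plus an affine function of $X_b$. Therefore
$\Pi M\Pi=\Pi\Phi^*\Phi\Pi$. As $I-\Pi$ has rank $O(n^{2r-2})$,
\[
\|\Phi\Pi\|^2=\tr M-O(n^{2r-2}\Delta)=(1-o(1))|T|.
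\]
But $\|\Phi\|^2=(1+o(1))|T|$, so $\|\Phi(I-\Pi)\|^2=o(|T|)$. Finally,
$\|\Phi\Pi\|_\op^2\le\Delta$ gives $\|\Pi_W\Phi\Pi\|^2\le\Delta\dim W$.
\end{proof}

\begin{lemma}\label{lem:centre}
If $T$ is a $j$-cluster, then $\lim d_j$ is a positive integer $\mu_j$,
and $\bar P_T=Q_T+o(1)$ for a projection $Q_T$ of rank $m-\mu_j$.
\end{lemma}

\begin{proof}
For a unit vector $z\in\cx^n$, let $W_0$ be the orthogonal complement of
$\{X\in\cH:Xz=0\}$. Then $\dim W_0\le2n$ and $\|Xz\|\le\|\Pi_{W_0}X\|$.
Apply Lemma~\ref{lem:spread} to $W=W_0\otimes\cH^{\otimes(r-1)}$, for which
$\Delta\dim W=O(n^{2j-1})$. The points outside $T'$ contribute $o(1)$ to
the average of $\|X_a\|^2$, so $\avg_{a\in T}\|X_az\|^2=o(1)$. Thus
\[
\|C_T\|_\op=o(d_j),\qquad\tr C_T=(1+o(1))d_j .
\]
Every eigenvalue of $\bar P_T$ is therefore within $o(d_j)$ of $0$ or $1$.
Let $Q_T$ be the spectral projection for those near $1$, and write its
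rank as $m-\mu_j$. The other eigenvalues are nonnegative and sum to
$\mu_j+o(d_j)$. Hence $\bar P_T=Q_T+o(1)$ and
$\tr C_T=(1+o(1))\mu_j+o(d_j)$. So $\mu_j/d_j\to1$, and in particular
$\mu_j\neq0$.
\end{proof}

If $P$ and $Q$ are projections, then
$(P-Q)^2-(P-Q)=(I-P)Q+Q(I-P)$. Rounding the eigenvalues of $P-Q$ gives a
projection $Z$ with
\begin{equation}\label{eqn:round}
\|P-Q-Z\|\le4\|(I-P)Q\|=4\sqrt{\rank Q-\ip PQ}.
\end{equation}
Now take $T=S$, and write $\mu:=\mu_s$ and $Q:=Q_S$. Delete the $o(N)$
points outside $T'$. Then $\|P_a-Q\|^2=\mu+o(1)$, which means that
$\ip{P_a}Q=m-\mu+o(1)$. So there are projections $Z_a$ of rank $\mu$ with
\begin{equation}\label{eqn:Z}
P_a=Q+Z_a+o(1),\quad\ip Q{Z_a}=o(1),\quad
\ip{Z_a}{Z_b}=\mu-d(a,b)+o(1).
\end{equation}

\section{Set systems}\label{sec:sets}

In this section and the next we assume that $\lim d_1/d_s<1$. We show
that most of $S$ is a scaled copy of a uniform set system.

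Let $j\ge1$ be the largest break below $s$. Two points are \defn{close} if
$d(a,b)\le d_j$, and \defn{far} otherwise. Let $B(a)$ be the set of points
close to $a$. By \eqref{eqn:Z} and \eqref{eqn:cap}, there is a constant
$\beta>0$ such that $d_j\le(1-2\beta)d_{j+1}$ and each $B(a)$ lies in a
ball of squared radius $(1-\beta)d_{j+1}$. In particular
$|B(a)|=O(n^{2j})$.

\begin{lemma}\label{lem:extract}
For each $\eta>0$ there is $c>0$ such that every $T\subseteq B(a)$ with
$|T|\ge\eta n^{2j}$ has a subset of size at least $cn^{2j}$ and variance
at most $(1+O(n^{-2}))d_j$.
\end{lemma}

\begin{proof}
Suppose that a set lies in a ball of squared radius
$R\le(1-\beta)d_{j+1}$. Relative to the centre, far points have inner
product at most $R-d_{j+1}\le-\beta R$. By \eqref{eqn:cap}, the members far
from a given member lie in a ball of squared radius $(1-\beta^2)R$.

Put $\theta=\beta^2/10$. While some point of $T$ is far from more than
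$\theta|T|$ points of $T$, replace $T$ by those points. There are no far
pairs once $R<d_{j+1}/2$, so this stops after boundedly many steps. Next,
keep only the points close to one chosen point of $T$. All distances are
now at most $4d_j$, and the variance is at most $(1+4\theta)d_j$.

Finally, keep only the points within squared distance $R=(1+5\theta)d_j$
of the centroid. These form a fraction at least $\theta/(1+5\theta)$. We
have $R\le(1-\beta)d_{j+1}$ and $(1-\beta^2)R\le(1-\beta^2/2)d_j$. By the
first paragraph and Lemma~\ref{lem:ball}, each remaining point is far from
only $O(n^{2j-2})$ others. This gives the variance bound.
\end{proof}

The last step of the next proof adapts the integrality argument of Larman,
Rogers and Seidel \cite{lrs} and Nozaki \cite{noz}.

\begin{lemma}\label{lem:sets}
Fix $\ep>0$. After deleting at most $\ep N$ points, we can write
$\mu=k\rho$ with integers $k\ge s$ and $\rho\ge1$, and find a set $\cU$ of
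$O(n^2)$ projections of rank $\rho$ and $k$-sets $K(a)\subseteq\cU$, such
that:
\begin{enumerate}
\item[(a)] $P_a=Q+\sum_{u\in K(a)}u+o(1)$, and $\ip Qu$ and $\ip uv$ are
$o(1)$ for distinct $u,v\in\cU$;
\item[(b)] $d(a,b)=\lambda|K(a)\setminus K(b)|$ exactly, where
$\lambda\to\rho$;
\item[(c)] $0$ and $1$ are among the $s$ intersection sizes of the sets
$K(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $s$. Put $r=s-j$ and
$M_{ab}:=\prod_{l>j}(1-d(a,b)/d_l)$. This matrix has entries in $[0,1]$,
unit diagonal and rank $O(n^{2r})$, and it vanishes on far pairs. For any
positive semidefinite $M'$, taking traces on the range of $M$ gives
\begin{equation}\label{eqn:trace}
N\le\tr M'+\sqrt{\rank M}\,\|M-M'\|.
\end{equation}
With $M'=0$ this shows that some $B(a)$ has size $\Omega(n^{2j})$. By
Lemmas~\ref{lem:extract} and \ref{lem:centre}, $d_j$ tends to an integer
$\mu_j$ with $1\le\mu_j<\mu$. Put $\rho:=\mu-\mu_j$ and
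$\gamma:=\rho/\mu<1$.

First we construct $\cU$. Fix a small $\eta>0$, and consider all the
clusters $T$ given by Lemma~\ref{lem:extract}. Lemma~\ref{lem:centre} holds
uniformly for them, since we may apply it to the worst $T$ for each $n$.
By \eqref{eqn:round} and \eqref{eqn:Z}, each $T$ has a \defn{core}: a
projection $u$ of rank $\rho$ with $\avg_{b\in T}Z_b=u+o(1)$.

Since $\avg_{b\in T}\ip{Z_b}u=\rho-o(1)$, \eqref{eqn:round} shows that
$Z_b-u$ is on average within $o(1)$ of a projection. So for any projection
$Z$ of rank at most $m$, both $\ip Z{Z_b-u}$ and its negative part have
average $o(1)$. Hence
\[
\avg_{b\in T}|\ip Z{Z_b}-\ip Zu|=o(1).
\]
Each $\ip{Z_a}{Z_b}$ is either $o(1)$ or at least $\rho-o(1)$. Taking
$Z=Z_a$, we find that every $\ip{Z_a}u$ is $o(1)$ or $\rho-o(1)$. Taking
$Z$ to be a second core $v$, we then find the same for $\ip vu$.

Let $\cU$ be a maximal set of cores with pairwise inner products below
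$\rho/2$. Every core is within $o(1)$ of a member of $\cU$. Define
\[
K(a):=\{u\in\cU:\ip{Z_a}u>\rho/2\}.
\]
By repeated use of \eqref{eqn:round}, $Z_a-\sum_{u\in K(a)}u$ is within
$o(1)$ of a projection of rank $\mu-\rho|K(a)|$. It follows that
\begin{equation}\label{eqn:K}
\gamma|K(a)|\le1,\qquad\ip{Z_a}{Z_b}\ge\rho|K(a)\cap K(b)|-o(1).
\end{equation}
A member of $\cU$ lies in $K(b)$ for most points $b$ of its cluster, so
$|\cU|=O(n^{2r})$.

Next we apply \eqref{eqn:trace} with $M'_{ab}:=\gamma^r|K(a)\cap K(b)|$. By
\eqref{eqn:K}, this matrix has entries in $[0,1]$ and vanishes on far
pairs. For fixed $a$, there are three kinds of points $b\in B(a)$.
\begin{itemize}
\item Fewer than $\eta n^{2j}$ have $K(a)\cap K(b)=\emptyset$. Otherwise
they would contain a cluster. Its core $u$ has $\ip{Z_a}u\ge\rho-o(1)$, so
the nearby member of $\cU$ would lie in $K(a)\cap K(b)$ for most $b$ in
the cluster.
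\item Only $O(n^{2j-2})$ share some $u\in K(a)$ with $a$ and have a
distance $d(a,b)$ whose limit is less than $\mu_j$. Indeed, $Z_a-u$ and
$Z_b-u$ have squared norm $\mu_j+o(1)$ and inner product
$\mu_j-d(a,b)+o(1)$, so \eqref{eqn:cap} and Lemma~\ref{lem:ball} apply.
\item The rest have $d(a,b)=\mu_j+o(1)$, and $|K(a)\cap K(b)|=1$ by
\eqref{eqn:K}. For these, $M_{ab}-M'_{ab}=o(1)$.
\end{itemize}
Thus $\|M-M'\|^2\le(\eta+o(1))Nn^{2j}$, and \eqref{eqn:trace} gives
\[
\gamma^r\avg_a|K(a)|\ge1-O(\sqrt\eta),
\]
with a constant independent of $\eta$. Compare this with \eqref{eqn:K}.
For small enough $\eta$, it forces $r=1$, and all but $\ep N$ points have
$|K(a)|=k:=1/\gamma$. Deleting the others gives (a), and $|\cU|=O(n^2)$.

It remains to find the exact distances. Put $\delta_i:=\lim d_i$. By (a),
$d(a,b)=d_i$ implies $\rho|K(a)\setminus K(b)|=\delta_i$. The points
sharing a most frequent element of $\cU$ form a dense $(s-1)$-distance set
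with distances $d_1,\dots,d_{s-1}$. Either $d_1/d_{s-1}\to1$, or the
induction hypothesis applies to this set. In both cases $\delta_1>0$. So
the sets $K(a)$ are distinct. As there are $\Omega(n^{2s})$ of them, they
have $s$ intersection sizes. Hence $k\ge s$ and the $\delta_i$ are
distinct. Also $\delta_s=k\rho$ and $\delta_{s-1}=(k-1)\rho$, which gives
(c).

Let $A_i$ be the adjacency matrix for the distance $d_i$. The Lagrange
interpolation polynomials of degree $s-1$, applied to $S$ and to the
incidence vectors of the sets $K(a)$, show that both
\[
A_i+\prod_{l\ne i}\frac{d_l}{d_l-d_i}\,I
\qquad\text{and}\qquad
A_i+\prod_{l\ne i}\frac{\delta_l}{\delta_l-\delta_i}\,I
\]
have rank $O(n^{2s-2})$. Their difference is a singular scalar matrix, so
the two products have a common value $\kappa_i\ne0$. By interpolation at
$0$, both $x_i=\delta_i$ and $x_i=d_i\delta_s/d_s$ satisfy
\[
\sum_{i<s}\kappa_ix_i^t=-\kappa_s\delta_s^t\qquad(1\le t<s).
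\]
The Jacobian $(t\kappa_i\delta_i^{t-1})$ is nonsingular, so the first
solution is isolated. The second converges to it, and so equals it for
large $n$. This gives (b), with $\lambda=d_s/k$.
\end{proof}

\section{Measurements}\label{sec:meas}

In this section we use the identity $P_a^2=P_a$ at the scale $1/n$. The
outcome is that a typical set $K(a)$ approximately splits all of $\cx^n$
into $k$ parts.

Call the sets $K(a)$ \defn{blocks}. While some nonempty set $Y$ of at most
$s$ elements lies in a block, but in fewer than $cn^{2(s-|Y|)}$ blocks,
delete those blocks. For a small constant $c>0$, this removes at most
$\ep N$ further points. Discard the unused elements of $\cU$, and continue
to write $S$ and $N$ for what remains.

Let $S_u:=\{a:u\in K(a)\}$ and $p(u):=|S_u|/N$. Put
$g_u(v):=|S_u\cap S_v|/|S_u|$ for $v\ne u$, and $g_u(u):=0$. By
Lemma~\ref{lem:sets}(c), the blocks through one element have at most $s-1$
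intersection sizes, and those through two elements have at most $s-2$.
Hence
\begin{equation}\label{eqn:reg}
p(u)=\Theta(n^{-2}),\qquad g_u(v)=0\ \text{ or }\ g_u(v)=\Theta(n^{-2}).
\end{equation}
We write $\E_u$ for the average with weights $p(u)/k$, which is the
average over a random element of a random block. Abbreviate $\bar P_S$ and
$C_S$ to $\bar P$ and $C$, and write $\bar P_u$ and $C_u$ for the same
matrices of $S_u$.

We need two linear maps from $\re^{\cU}$ to $\cH$. The first is
$L(x):=\sum_vx(v)v$. By Lemma~\ref{lem:sets}(a), $L(p)$ and $L(g_u)$ are
$o(1)$, so $\bar P=Q+o(1)$ and $\bar P_u=Q+u+o(1)$. Averaging
$(P_a-\bar P)^2$ and $(P_a-\bar P_u)^2$, and using
$\|XY\|_1\le\|X\|\|Y\|$, we get
\begin{equation}\label{eqn:CL}
\|C-L(p)\|_1=o(1),\qquad\|C_u-L(g_u)\|_1=o(1).
\end{equation}
For the second map, let $e_v$ be the standard basis vectors and let $e_a$
be the incidence vector of $K(a)$. By Lemma~\ref{lem:sets}(b), the rule
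$\Lambda(e_a-e_b):=P_a-P_b$ defines $\sqrt\lambda$ times an isometry on
the span of these differences. Extend $\Lambda$ by zero on the orthogonal
complement. Since $\bar P_v-\bar P=\Lambda(e_v+g_v-p)$, we have
\begin{equation}\label{eqn:Y}
Y_v:=\Lambda e_v=v+o(1).
\end{equation}

\begin{lemma}\label{lem:var}
The matrices $C$ and $C_u$ have operator norm $O(1/n)$, and
$\E_u\ip{C_u}{C-C_u}\le o(1/n)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ and $\Sigma_u$ be the covariance matrices of $e_a$ over $S$
and $S_u$. By Cauchy--Schwarz their operator norms are at most $k\max p$
and $k\max g_u$, which are $O(n^{-2})$. For a unit vector $z$, let
$\Gamma$ be the real Gram matrix of the vectors $Y_vz$. It has rank at
most $2n$ and operator norm at most $\lambda$. We have
$z^*Cz=\tr(\Sigma\Gamma)$ and $z^*C_uz=\tr(\Sigma_u\Gamma)$, which proves
the first claim.

The matrix $\Sigma-\E_u\Sigma_u$ is the covariance of $e_u+g_u$. By
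\eqref{eqn:reg} it equals $\mathrm{diag}(p)/k$, and $\Sigma$ equals
$\mathrm{diag}(p)$, up to $O(n^{-4})$ in each entry. So
$\|\E_u\Sigma_u-(1-1/k)\Sigma\|=O(n^{-2})$. Since $\|\Gamma\|=O(\sqrt n)$,
\begin{equation}\label{eqn:mean}
\|\E_uC_u-(1-1/k)C\|_\op=O(n^{-3/2}).
\end{equation}

Now $\bar P$ has $m-\mu$ eigenvalues $1-\xi_i$ and further eigenvalues
$x_i$, where all $\xi_i$ and $x_i$ are $O(1/n)$ and
$\sum x_i=k\rho+\sum\xi_i$. The spectral projection for the first group is
$Q+o(1)$, and its rank is bounded. Therefore
\begin{align*}
\tr C&=k\rho+2\sum\xi_i-\sum x_i^2+O(n^{-2})\\
&=k\rho+2\ip QC-\|C\|^2+o(1/n).
\end{align*}
On the other hand, $\tr C=\lambda\tr\Sigma=k\lambda+O(n^{-2})$. The same
calculation applies to $S_u$, and we obtain
\begin{align*}
\|C\|^2&=k(\rho-\lambda)+2\ip QC+o(1/n),\\
\|C_u\|^2&=(k-1)(\rho-\lambda)+2\ip{Q+u}{C_u}+o(1/n).
\end{align*}
Since $\ip u{C_u}\ge0$, two applications of \eqref{eqn:mean} give
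\[
\E_u\|C_u\|^2\ge(1-1/k)\|C\|^2-o(1/n)=\E_u\ip{C_u}C-o(1/n).\qedhere
\]
\end{proof}

Write $X=X_+-X_-$ for the positive and negative parts of $X\in\cH$.

\begin{lemma}\label{lem:pos}
We have $\E_u\|(C-C_u)_-\|_1=o(1)$ and
\[
\avg_{a\in S}\Big\|C-\sum_{u\in K(a)}(C-C_u)\Big\|_1=o(1).
\]
\end{lemma}

\begin{proof}
All matrix errors in this proof are in the trace norm. Call a vector
\defn{flat} if its entries are $O(n^{-2})$. If $x$ is a flat convex
combination of the $e_a$, then $L(x)-L(p)=\Lambda(x-p)+o(1)$ and
$\|\Lambda(x-p)\|_1\le\sqrt{n\lambda}\,\|x-p\|=o(1)$. Hence
\begin{equation}\label{eqn:flat}
L(x)=C+o(1).
\end{equation}
Let $G$ have columns $g_u$. For a flat probability vector $f$ we may take
$x=f+Gf$, and so
\begin{equation}\label{eqn:f}
L(f)=C-L(Gf)+o(1)=\sum_uf(u)(C-C_u)+o(1).
\end{equation}
The choice $f=g_u/(k-1)$ gives $C_u=(k-1)C-L(Gg_u)+o(1)$.

Since $\|G\|=O(1)$, only boundedly many singular values of $G$ exceed any
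fixed positive number. Also $\|g_u\|=O(1/n)$ and
$\|L(x)\|_1=O(n)\|x\|$. So for each fixed $\eta>0$ we can split $\cU$ into
boundedly many classes, with $\|C_u-C_v\|_1\le\eta$ inside each class. If
$f$ is a flat probability vector supported on the class of $u$, then
\eqref{eqn:f} gives
\begin{equation}\label{eqn:class}
\|L(f)-(C-C_u)\|_1\le\eta+o(1).
\end{equation}

Apart from classes of total $\E_u$-weight at most $\eta$, the uniform
distribution $f$ on a class is flat. As $L(f)$ is positive semidefinite,
the first average in the lemma is $O(\eta)+o(1)$.

For the second, order each block arbitrarily, and group the blocks by
their sequence of classes. Apart from groups holding at most $\eta N$
blocks in all, each group has size $\Omega(N)$. In such a group, the
distribution $f_i$ of the $i$-th element is flat. Apply \eqref{eqn:flat}
to $f_1+\dots+f_k$ and \eqref{eqn:class} to each $f_i$. This shows that the
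second average is also $O(\eta)+o(1)$. In both estimates the constant is
independent of $\eta$, which is arbitrary.
\end{proof}

Given a point $a$ and $v\in\cU$, let $\sigma(v)$ be the set of
$u\in K(a)$ such that no block contains both $u$ and $v$.

\begin{lemma}\label{lem:povm}
Fix $0<\eta<1/2$. For all but $o(N)$ points $a$, there are positive
semidefinite matrices $F_u$, for $u\in K(a)$, such that the numbers
$c_u(v):=\ip{F_u}v/\rho$ satisfy:
\begin{enumerate}
\item[(a)] $\sum_{u\in K(a)}\tr F_u\le n+o(n)$;
\item[(b)] $\sum_{v\in\cU}c_u(v)^2\le(\tr F_u)^2+o(n^2)$;
\item[(c)] $\sum_{u\in\sigma(v)}c_u(v)\ge1-\eta$ for all but
$O(\eta^2n^2)$ elements $v$, where the constant is independent of $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
A_u:=n(C-C_u)_+,\qquad J:=(nC+\eta^3I)^{-1/2},\qquad F_u:=JA_uJ.
\]
These matrices have bounded operator norm. By Lemmas~\ref{lem:var} and
\ref{lem:pos}, the nonnegative numbers $\ip{A_u}{C_u}$ have average $o(1)$.
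So for all but $o(N)$ points $a$, and all $u\in K(a)$,
\[
\ip{A_u}{C_u}=o(1),\quad\|nC-nC_u-A_u\|_1=o(n),\quad
\Big\|nC-\sum_{u\in K(a)}A_u\Big\|_1=o(n).
\]
The last estimate gives $\sum_uF_u=I-\eta^3J^2+E$, where $\|E\|_1=o(n)$
and $\|E\|_\op=O(1)$. This proves (a).

By Cauchy--Schwarz, $\rho\,c_u(v)^2\le\|F_u^{1/2}vF_u^{1/2}\|^2$. By
\eqref{eqn:Y}, replacing $v$ with $Y_v$ changes the right side by $o(1)$.
The operator $X\mapsto F_u^{1/2}XF_u^{1/2}$ on $\cH$ has Frobenius norm
$\tr F_u$, and $\|\Lambda\|_\op^2=\lambda$. So
$\sum_v\|F_u^{1/2}Y_vF_u^{1/2}\|^2\le\lambda(\tr F_u)^2$, which proves (b).

For (c), note that
$\|A_uC_u\|^2\le\|A_u\|_\op\|C_u\|_\op\ip{A_u}{C_u}=o(1/n)$. Hence the
commutator $[A_u,nC]$ has Frobenius norm $o(\sqrt n)$. Approximating
$(x+\eta^3)^{-1/2}$ by polynomials on a fixed interval shows the same for
$[A_u,J]$. Since $\|C_u\|=O(n^{-1/2})$,
\[
\ip{F_u}{C_u}=\tr(J^2A_uC_u)+o(1)=o(1).
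\]
By \eqref{eqn:CL}, $\sum_vg_u(v)c_u(v)=o(1)$. So by \eqref{eqn:reg}, the
sum of $c_u(v)$ over those $v$ which share a block with $u$ is $o(n^2)$.
Moreover, as $\tr(CJ^2)\le1$,
\[
\sum_vp(v)\Big(1-\sum_{u\in K(a)}c_u(v)\Big)_+
\le\ip C{\eta^3J^2+E_-}+o(1)\le\eta^3+o(1).
\]
Therefore $\sum_v(1-\sum_{u\in\sigma(v)}c_u(v))_+=O(\eta^3n^2)$, and (c)
follows from Markov's inequality.
\end{proof}

\section{Bounds}\label{sec:bounds}

In this section we prove the two main bounds. The first counts the blocks
by revealing their elements in a random order, much as in Radhakrishnan's
proof of Br\'egman's theorem \cite{rad}. Its opening step is a case of a
theorem of Deza, Erd\H{o}s and Frankl \cite{def}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|c|}
\hline
$(m,s)$ & $(2,2)$ & $(2,3)$ & $(2,4)$ & $(3,3)$\\
\hline
Absolute bound \eqref{eqn:roy} & $1/2$ & $5/36$ & $7/288$ & $1/6$\\
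Theorem~\ref{thm:general} & $1/3$ & $1/18$ & $1/180$ & $3/40$\\
Optimum for $d_1\le(1-\delta)d_s$ & $1/16$ & $0$ & $0$ & $1/729$\\
\hline
\end{tabular}
\caption{Coefficients of $n^{2s}$, for any fixed $0<\delta\le1/2$.}
\label{tab:bounds}
\end{table}

\begin{theorem}\label{thm:sharp}
Fix $m$, $s$ and $\delta>0$. If $S\subseteq\gras{m}{n}$ is an $s$-distance
set with $d_1\le(1-\delta)d_s$, then
\[
|S|\le(1+o(1))(n/s)^{2s}.
\]
If also $m<s$, then $|S|=o(n^{2s})$.
\end{theorem}

\begin{proof}
It suffices to consider dense sequences. Lemma~\ref{lem:sets} gives
$m\ge k\rho\ge s$, which proves the second claim. For the first, make the
deletions of Sections~\ref{sec:sets} and \ref{sec:meas}, which remove a
fraction at most $2\ep+o(1)$ of the points.

Let $0=l_0<\dots<l_{s-1}$ be the intersection sizes, and put $l_s=k$. For
$v_1,\dots,v_t$ in a common block, let $K_t$ be the intersection of all
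blocks containing them; thus $K_0=\emptyset$. Call the sequence
\defn{admissible} if $v_i\notin K_{i-1}$ for each $i$. We claim that then
$|K_t|=l_t$.

By induction, the blocks containing $K_t$ meet pairwise in at least $l_t$
elements. For $t=s$ there is therefore just one. For $t<s$ there are
$\Omega(n^{2(s-t)})$ of them, so all $s-t$ possible intersection sizes
occur, and $|K_t|\le l_t$. Choose at most $k+1$ of these blocks with
intersection $K_t$, and let $U$ be their union. If $|K_t|<l_t$, then every
block containing $K_t$ meets $U$ in more than $l_t$ elements. Those meeting
$U$ in a given set have at most $s-t-1$ intersection sizes. This allows
only $O(n^{2(s-t-1)})$ blocks, a contradiction which proves the claim.

Now build an admissible sequence of length $s$ by choosing each $v_t$
uniformly from the set $W_t$ of possible extensions. It determines a
block. Let $\pi(a)$ be the probability that this block is $K(a)$, so that
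$\sum_a\pi(a)=1$.

Take $a$ as in Lemma~\ref{lem:povm}. Give $u\in K(a)$ the weight
$w(u):=\tr F_u+\eta n$, and extend $w$ additively to subsets. Below, $n$ is
large and constants are independent of $\eta$. We have
$w(K(a))\le(1+O(\eta))n$. Consider a second random process, which chooses
$v_t\in K(a)\setminus K_{t-1}$ with probability $w(v_t)h_t$, where
$h_t:=1/w(K(a)\setminus K_{t-1})$. Taking expectations in this process,
the AM--GM and Jensen inequalities give
\begin{equation}\label{eqn:pi}
\pi(a)=\E\prod_{t=1}^s\frac1{w(v_t)h_t|W_t|}
\ge\Big(\frac s{w(K(a))}\Big)^s\Big(\frac s{\E\sum_th_t|W_t|}\Big)^s .
\end{equation}

We bound the contribution of each $v\in\cU$ to $\E\sum_th_t|W_t|$. If
$v\in W_t$, then $K_{t-1}$ is disjoint from $\sigma(v)$, and the next
choice falls in $\sigma(v)$ with probability $w(\sigma(v))h_t$. Once that
happens, $v$ is never again a possible extension. So $v$ contributes at
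most $1/w(\sigma(v))$. If $v$ satisfies the inequality in
Lemma~\ref{lem:povm}(c), then Cauchy--Schwarz gives
\[
\frac{(1-\eta)^2}{w(\sigma(v))}\le\sum_{u\in K(a)}\frac{c_u(v)^2}{w(u)}.
\]
Each of the other $O(\eta^2n^2)$ elements contributes at most
$s/(\eta n)$. Summing over $v$ and using Lemma~\ref{lem:povm}(a) and (b),
\[
\E\sum_th_t|W_t|\le\frac1{(1-\eta)^2}
\sum_{u\in K(a)}\frac{(\tr F_u)^2+o(n^2)}{w(u)}+O(\eta n)
\le(1+O(\eta))n.
\]
By \eqref{eqn:pi}, $\pi(a)\ge(1-O(\eta))(s/n)^{2s}$ for all but $o(N)$
points. So $N\le(1+O(\eta))(n/s)^{2s}$. Let $\eta\to0$, and then
$\ep\to0$.
\end{proof}

\begin{theorem}\label{thm:general}
Fix $m$ and $s$. Every $s$-distance set $S\subseteq\gras{m}{n}$ satisfies
\[
|S|\le(1+o(1))\,\frac{m^s}{\binom{m+s-1}{s}}\cdot\frac{n^{2s}}{s!^2}.
\]
\end{theorem}

\begin{proof}
Again we may assume that $S$ is dense. The stated coefficient is at least
$1/s!^2\ge s^{-2s}$, so Theorem~\ref{thm:sharp} covers the case
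$\lim d_1/d_s<1$. Otherwise the only breaks are $0$ and $s$, and
Lemma~\ref{lem:spread} applies to $S$ with $r=s$ and $\Delta\le1$.

Identify $\cH^{\otimes s}$ with the Hermitian operators on
$(\cx^n)^{\otimes s}$. Let $W$ consist of those supported on the symmetric
tensors, so that $\dim W=\binom{n+s-1}s^2$. By \eqref{eqn:Z},
$X_a=Z_a/\sqrt\mu+o(1)$. Also $\Pi_WZ_a^{\otimes s}$ is a projection of
rank $\binom{\mu+s-1}s$. Therefore
\[
N\mu^{-s}\binom{\mu+s-1}s\le\binom{n+s-1}s^2+o(N).
\]
The coefficient of $N$ on the left is nonincreasing in $\mu$, and
$\mu\le m$.
\end{proof}

This is the bound \eqref{eqn:new}. It improves the coefficient in
\eqref{eqn:roy} by the factor
\[
m^{-s}\binom{m+s-1}s\sum_{|\nu|=s,\ \mathrm{len}(\nu)\le m}(f^\nu)^2.
\]
Let $\chi_\nu$ be the Schur polynomial in $m$ variables. Then
$m^s=\sum_\nu f^\nu\chi_\nu(1,\dots,1)$, and the hook-content formula gives
$\chi_\nu(1,\dots,1)\le f^\nu\binom{m+s-1}s$, with equality only for
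$\nu=(s)$. So the factor exceeds $1$ whenever $m,s\ge2$. For fixed $m$,
the number of terms and the values $\chi_\nu(1,\dots,1)$ are polynomially
bounded in $s$, so the factor is $m^{s-o(s)}$ as $s$ grows.

\section{Equality}\label{sec:equality}

In this section $n$ is arbitrary. We show that equality in
\eqref{eqn:roy} is impossible by computing the leading terms of the zonal
polynomials.

Let $y_1,\dots,y_m$ be the squared cosines of the principal angles between
two subspaces, so that their trace inner product is $\sum y_i$. Let
$Z_\nu(y)$ be the reproducing kernel of $H_\nu$. Put $b=n-2m$ and
$l_j=\nu_j+m-j$, and let $q_l(y)=\sqrt{2l+b+1}\,P_l^{(b,0)}(2y-1)$ be the
orthonormal Jacobi polynomials for the weight $(1-y)^b$ on $[0,1]$. By the
formula of Berezin and Karpelevich \cite{bk} (see also \cite{jc}), the
zonal function of norm $1$ in $H_\nu$ is
\[
\Psi_\nu(y)=\det(q_{l_j}(y_i))\big/\det(q_{m-j}(y_i)),
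\qquad\text{and}\qquad Z_\nu=\Psi_\nu(1,\dots,1)\Psi_\nu .
\]
The product of $q_l(1)$ and the leading coefficient of $q_l$ is
$(2l+b+1)!/(l!^2b!)$. Also $q_l^{(i)}(1)/q_l(1)$ is a polynomial of degree
$i$ in $l(l+b+1)$, so $\Psi_\nu(1,\dots,1)$ reduces to a Vandermonde
determinant. Since $f^\nu/|\nu|!=\prod_{i<j}(l_i-l_j)/\prod_jl_j!$, the
top-degree part of $Z_\nu$ is
\[
\frac{f^\nu}{|\nu|!}\,\frac{\omega(\nu)}{\omega(0)}\,\chi_\nu,\qquad
\omega(\nu):=\prod_j\frac{(2l_j+b+1)!}{l_j!}\prod_{i<j}(l_i+l_j+b+1).
\]
Suppose that $\nu$ has at most $h\le m$ parts, and put $c_i=\nu_i-i+1$.
Adding a box to row $i\le h$ multiplies $\omega$ by
\begin{equation}\label{eqn:box}
\frac{(n+2c_i)(n+2c_i+1)(n+c_i-h)}{(m+c_i)(n-m+c_i)}
\prod_{j\le h,\ j\ne i}\frac{n+c_i+c_j}{n+c_i+c_j-1}.
\end{equation}

\begin{theorem}\label{thm:strict}
If $2\le m\le n/2$ and $s\ge2$, then every $s$-distance set in
$\gras{m}{n}$ has $|S|<\dim H_s(m,n)$.
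\end{theorem}

\begin{proof}
Suppose that $N=|S|=\dim H_s(m,n)$. Let $F(x)=\prod_i(x-m+d_i)$, and write
$F(\sum y_i)=\sum_{|\nu|\le s}\alpha_\nu Z_\nu$. Evaluate orthonormal bases
of the spaces $H_\nu$ on $S$ to get a square matrix $E$. Then
$EDE^*=F(m)I$, where $D$ is diagonal with entries $\alpha_\nu$. So
$E^*E=F(m)D^{-1}$. The block of $E^*E$ for $H_\nu$ has trace
$N\dim H_\nu$, so every $\alpha_\nu$ equals $F(m)/N$.

Thus $Z:=\sum_{|\nu|\le s}Z_\nu$ is a multiple of $F(\sum y_i)$. Since
$(\sum y_i)^s=\sum_{|\nu|=s}f^\nu\chi_\nu$, the function $\omega$ is
constant on partitions of $s$ with at most $m$ parts. Let $\phi(c_i)$ be
the first fraction in \eqref{eqn:box} when $h=2$, and put $p=m(n-m)$.
Adding a box to $(s-1)$ in two ways gives $\phi(s-1)=\phi(-1)$.

If $s=2$, this says that $5p=n^2+1$. (This equation also appears in an
unprinted comment in the arXiv source of \cite{roy}.) Put $t=1-nd/p$,
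where $d=m-\sum y_i$. Then $Z_{(1)}=(n^2-1)t$, so $t$ has mean $0$ and
variance $1/(n^2-1)$. By \eqref{eqn:box}, the coefficient of $t^2$ in $Z$
is
\[
\frac{p^2}{n^2}\cdot\frac{n^2(n^2-1)(n+2)(n+3)}{2p(p+n+1)}=\frac{n^4-1}2.
\]
As $Z$ has mean $1$ and takes the value $N=\binom{n^2}2$ at $t=1$, we get
$2Z=(n^2-1)((n^2+1)t^2-1)$. So the matrix $\sqrt{n^2+1}\,(t(a,a'))$,
indexed by $S$, has off-diagonal entries $\pm1$. Its rank is at most $n^2$.
Hence an integer matrix has the irrational eigenvalue $-\sqrt{n^2+1}$ with
multiplicity at least $N-n^2>N/2$. The conjugate eigenvalue has the same
multiplicity, which is impossible.

If $s=3$, the equation $\phi(2)=\phi(-1)$ reads
\[
p(5n^2+3n+2)=n^4+3n^2+4n-8.
\]
For $m=2$ this is $n(n-3)(n^2-7n-4)=0$, which has no integer root
$n\ge4$. For $m\ge3$, adding a box to $(1,1)$ in two ways, with $h=3$,
gives $p(5n^2-3n+2)=n^4+3n^2-4n-8$. Subtracting, we get $p=4/3$, a
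contradiction.

If $s\ge4$, adding a box to $(s-2,1)$ also gives $\phi(s-2)=\phi(0)$. In
the variable $t=n+2c$,
\[
\frac{\phi(c)}2=t+n-3+\frac A{t-b}+\frac B{t+b},
\]
where $2A=(1+b)(n-4+b)$ and $2B=(1-b)(n-4-b)$. With $t_0=n+s-2$, our two
equations say that
\[
\frac A{(t_0-b)^2-x}+\frac B{(t_0+b)^2-x}=1
\]
at both $x=(s-2)^2$ and $x=s^2$. We have $|B|\le A$, so $A>0$. Also
$t_0-b>s$, and $B=A$ if $b=0$. So the left side is strictly increasing on
$[0,s^2]$, a final contradiction.
\end{proof}

\section{Other bounds}\label{sec:other}

We now fix $m$ and $n$ and let $s$ grow. The absolute bound then has order
$s^{2m(n-m)}$. Since $\gras{m}{n}$ embeds in $\re^{n^2-1}$, the recently
announced solution of the distinct distances problem \cite{oai} gives
$O(s^{(n^2-1)/2})$. The next bound is smaller than both for $n\ge3$. Its
proof carries the bisector recursion of Solymosi and Vu \cite{sv} over to
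algebraic varieties.

We use two known facts. First, $t$ quadratic polynomials have $O(t^e)$
sign patterns on the real points of a variety of dimension $e$ and bounded
degree in a fixed affine space \cite{bpr}. The second is Haussler's packing
lemma \cite{hau}, in the form of \cite[Lemma 5.14]{mat}. Let $e>1$, and
suppose that a family of subsets of an $M$-set has $O(t^e)$ traces on every
$t$ elements. Then a subfamily whose members pairwise differ in more than
$\delta M$ elements has size $O(\delta^{-e})$.

\begin{theorem}\label{thm:large}
For fixed $m$ and $n$, every $s$-distance set in $\gras{m}{n}$ has size
$O(s^{m(n-m)+1/2})$.
\end{theorem}

\begin{proof}
The equations $P^2=P$ and $\tr P=m$ define a variety of dimension
$2m(n-m)$ in $\cH\otimes\cx$. We show by induction on $e$ that a set $S$
of $N$ real points with at most $s$ distances, on a variety $V$ of
dimension $e$ and bounded degree, has $N=O(s^{(e+1)/2})$. We may assume
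that $V$ is irreducible and $N\ge2$. For $e=1$, the squared distance from a
point of $S$ is nonconstant on $V$, so B\'ezout's theorem gives $N=O(s)$.

Let $e\ge2$. Define $i(a,b)$ by $d(a,b)=d_{i(a,b)}$, where $d_0=0$. Among
the at most $Ns$ balls $\{x:d(a,x)<d_i\}$ with $a\in S$, exactly
$\sum_a|i(a,b)-i(a,c)|$ separate $b$ from $c$. Associate with each point
the set of balls containing it, and apply the packing lemma with
$\delta=s^{-1/2}$ to a maximal separated subfamily. This gives $b_0\in S$
and $T\subseteq S$ with $|T|=\Omega(Ns^{-e/2})$ and
\[
\sum_{a\in S}|i(a,b)-i(a,b_0)|\le N\sqrt s\qquad(b\in T).
\]
If $|T|<40\sqrt s$, we are done.

Otherwise, note that at least half of the pairs $(a,b)\in S\times T$ have
$|i(a,b)-i(a,b_0)|\le2\sqrt s$. For each $a$ this allows at most $5\sqrt s$
values of $i(a,b)$. By Cauchy--Schwarz, at least $N|T|^2/(20\sqrt s)$
triples $(a,b,c)\in S\times T\times T$ have $d(a,b)=d(a,c)$. Only $N|T|$
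of them have $b=c$. So the bisecting hyperplane of some pair $b\ne c$
contains at least $N/(40\sqrt s)$ points of $S$. It misses $b$, so it cuts
$V$ in a variety of smaller dimension and bounded degree. By induction,
$N/\sqrt s=O(s^{e/2})$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we show that Theorem~\ref{thm:sharp} is tight. The
construction is the direct sum used for real subspaces by Balla and
Sudakov \cite{bs}, applied to K\"onig's equiangular lines \cite{kon}.

\begin{theorem}\label{thm:example}
Fix $m\ge s\ge2$ and $0<\delta\le1/2$. The largest $s$-distance set in
$\gras{m}{n}$ with $d_1\le(1-\delta)d_s$ has size $(1+o(1))(n/s)^{2s}$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:sharp}. Let $q$ be the largest prime
with $s(q+1)+m-s\le n$, so that $q=(1-o(1))n/s$. Restrict the characters
of $\mathbb Z_{q^2+q+1}$ to a Singer difference set. This gives $q^2+q+1$
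lines in $\cx^{q+1}$ with common trace inner product $\alpha=q/(q+1)^2$.

Take $s$ orthogonal copies of $\cx^{q+1}$ in $\cx^n$, and a fixed subspace
of dimension $m-s$ orthogonal to them all. Add to this subspace one line
from each copy, in all $(q^2+q+1)^s$ ways. Two choices which differ in $i$
places have $d=i(1-\alpha)$. So there are $s$ distances, and
$d_1/d_s=1/s$.
\end{proof}

By way of example, a two-distance set of planes in $\cx^n$ has at most
$(1/3+o(1))n^4$ members, and it can exceed $n^4/16$ by a constant factor
only if the ratio of its distances tends to $1$.

It remains open whether the hypothesis on $d_1/d_s$ can be dropped from
Theorem~\ref{thm:sharp} when $s\ge2$. Adding a fixed subspace embeds
$\gras{1}{n-m+1}$ isometrically in $\gras{m}{n}$. A positive answer for any
$m$ would therefore lower the coefficient $1/s!^2$ in the bound of
Delsarte, Goethals and Seidel for lines, which we have not been able to do.

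\end{document}
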